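\documentclass[10pt]{amsart}
\usepackage{a4}
\usepackage{amssymb}
\usepackage{array}
\usepackage{booktabs}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{thm}{section}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\tnorm}[1]{\vert\!\vert\!\vert#1\vert\!\vert\!\vert}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Gh}{\widehat{G}}
\newcommand{\Tr}{\operatorname{Tr}}
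\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\id}{{\rm id}}

\begin{document}
\title[Which Beurling--Fourier algebras are operator algebras]{Which Beurling--Fourier algebras on compact groups are operator algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a compact group and $\om$ an arbitrary weight on its dual. We show that the Beurling--Fourier algebra $A(G,\om)$ is completely isomorphic to an operator algebra if and only if it is an injective Banach algebra in the sense of Varopoulos, and that both properties are equivalent to an explicit inequality involving only $\om$ and the fusion rules of $G$. For the dimension weights we find the critical exponent of every compact simple Lie group. It is $\lfloor n^2/4\rfloor+\frac12$ for $SU(n)$. For dimension weights and polynomial weights we also decide when $A(G,\om)$ is isomorphic, merely as a Banach algebra, to an operator algebra or to a $Q$-algebra, and smaller exponents appear. The general criterion comes from a converse to the non-commutative Littlewood multiplier method, and the exponents are obtained by restricting representations to Levi subgroups.
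\end{abstract}

\maketitle

\section{Introduction}

A weight can change the nature of a convolution algebra completely. The algebra $\ell^1(\mathbb Z)$ is not even Arens regular, yet Varopoulos \cite{Var72} showed that $\ell^1(\mathbb Z,(1+\abs{x})^\alpha)$ is isomorphic to a $Q$-algebra, i.e. a quotient of a uniform algebra, exactly when $\alpha>\frac12$. Every $Q$-algebra is an operator algebra, i.e. a closed subalgebra of some $B(H)$. A convenient sufficient condition is {\it injectivity}, which means that the multiplication of $\A$ is bounded on the injective Banach space tensor product $\A\otimes_\eps\A$. Commutative injective algebras are isomorphic to $Q$-algebras \cite{Var72b}.

The non-commutative counterparts of these algebras were introduced in \cite{LS,LST}. Let $G$ be a compact group. For $\pi,\pi',\sigma\in\Gh$ let $N^\sigma_{\pi\pi'}$ be the multiplicity of $\sigma$ in $\pi\otimes\pi'$, and write $\sigma\subset\pi\otimes\pi'$ when it is non-zero. A {\it weight} is a function $\om:\Gh\to[1,\infty)$ such that $\om(\sigma)\le\om(\pi)\om(\pi')$ whenever $\sigma\subset\pi\otimes\pi'$. The {\it Beurling--Fourier algebra} $A(G,\om)$ consists of the $f\in C(G)$ for which
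$$\norm{f}=\sum_{\pi\in\Gh}d_\pi\,\om(\pi)\Vert\widehat f(\pi)\Vert_1<\infty .$$
It carries the operator space structure of a von Neumann algebra predual. The basic examples are the {\it dimension weights} $\om_\alpha(\pi)=d_\pi^\alpha$ and, on a connected Lie group, the {\it polynomial weights} $\om_S^\alpha(\pi)=(1+\tau_S(\pi))^\alpha$. Here $\tau_S$ is the word length on $\Gh$ associated with a finite generating set $S$.

Ghandehari, Lee, Samei and Spronk \cite{GLSS} asked when $A(G,\om)$ is completely isomorphic to an operator algebra. They developed non-commutative Littlewood multipliers as a sufficient condition, and showed that $\om^\alpha_S$ qualifies when $\alpha>\frac{d(G)}2$, where $d(G)$ is the dimension of $G$. They settled polynomial weights on tori, and their negative results for $SU(n)$ came from restriction to a torus. Dimension weights turned out to be harder. Using an estimate of Collins, Lee and \'Sniady \cite{CLS}, they obtained a positive answer for $A(SU(n),\om_\alpha)$ when $\alpha>\frac{n^2-1}2$, against a negative one for $\alpha\le\frac12$. The other simple groups were left untreated. Sufficient conditions of the same kind were found for weighted group algebras in \cite{LSS1} and for $p$-Fourier algebras in \cite{LSS2}.

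Our first result answers the question for all compact groups and all weights. For a finite set $E\subset\Gh$ put $\vol(E)=\sum_{\pi\in E}d_\pi^2$, and define
\begin{equation}\label{eq-K}
K(\om)^2=\sup_{E}\frac1{\vol(E)}\sum_{\pi,\pi'\in E}\ \sum_{\sigma\in\Gh}N^\sigma_{\pi\pi'}\,d_\pi d_{\pi'}d_\sigma\left(\frac{\om(\sigma)}{\om(\pi)\om(\pi')}\right)^2,
\end{equation}
where $E$ runs over the non-empty finite subsets of $\Gh$.

\begin{thm}\label{thm-A}
Let $G$ be a compact group and $\om$ a weight on $\Gh$. The following are equivalent.
\begin{enumerate}
\item $A(G,\om)$ is completely isomorphic to an operator algebra.
\item The multiplication is bounded on the Haagerup tensor product $A(G,\om)\otimes_hA(G,\om)$.
\item $A(G,\om)$ is an injective Banach algebra.
\item $K(\om)<\infty$.
\end{enumerate}
\end{thm}

Thus the operator space property (1) depends only on the Banach algebra $A(G,\om)$. Moreover, every algebra satisfying (1) is isomorphic to a $Q$-algebra. This should be compared with \cite[Remark 4.7]{GLSS}, where a {\it complete} isomorphism with a $Q$-algebra is ruled out for $SU(n)$.

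Next we find the exact range for dimension weights. Among connected Lie groups only the simple ones need to be considered \cite[Theorem 4.8]{GLSS}. At the same time we solve the problem in the category of Banach algebras, which is the original setting of Varopoulos.

\begin{thm}\label{thm-B}
Let $G$ be a compact connected simple Lie group and $\alpha\ge0$, and let $\alpha_1(G)$ and $\alpha_2(G)$ be given by the table below.
\begin{enumerate}
\item $A(G,\om_\alpha)$ is completely isomorphic to an operator algebra if and only if $\alpha>\alpha_2(G)$.
\item $A(G,\om_\alpha)$ is isomorphic to an operator algebra if and only if it is isomorphic to a $Q$-algebra, if and only if $\alpha>\alpha_1(G)$.
\end{enumerate}
\end{thm}

\begin{center}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{ccccccccc}
\toprule
 & $A_{n-1}$ & $B_r,\,C_r$ & $D_r$ & $E_6$ & $E_7$ & $E_8$ & $F_4$ & $G_2$\\
 & $n\ge2$ & $r\ge2$ & $r\ge4$ &&&&&\\
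\midrule
$\alpha_2(G)$ & $\lfloor\frac{n^2}4\rfloor+\frac12$ & $\frac{r^2+r+1}4$ & $\frac{r^2-r+1}2$ & $\frac{33}4$ & $\frac{67}6$ & $\frac{115}{12}$ & $\frac{31}{12}$ & $\frac75$\\
$\alpha_1(G)$ & $\frac12\lfloor\frac{n^2}4\rfloor+\frac12$ & $\frac{r^2+r+2}8$ & $\frac{r^2-r+2}4$ & $\frac{17}4$ & $\frac{17}3$ & $\frac{29}6$ & $\frac43$ & $\frac45$\\
\bottomrule
\end{tabular}
\end{center}
\smallskip

In particular, the exponent $\frac{d(G)}2$ is not the critical one for $SU(n)$ when $n\ge3$. Since $\alpha_1(G)<\alpha_2(G)$, each simple group also carries Beurling--Fourier algebras which are isomorphic to operator algebras but not completely so. For polynomial weights the theorem of Varopoulos extends as follows.

\begin{thm}\label{thm-C}
Let $G$ be a non-abelian compact connected Lie group. Then $A(G,\om_S^\alpha)$ is isomorphic to an operator algebra if and only if it is isomorphic to a $Q$-algebra, if and only if
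$$\alpha>\frac{d(G)+\operatorname{rank}G}4 .$$
\end{thm}

For a torus the right-hand side is the exponent found in \cite[Corollary 4.4]{GLSS}. We do not have a criterion for Banach algebra isomorphism which covers arbitrary weights.

The model for Theorem \ref{thm-A} is the description of scalar Littlewood tensors by Varopoulos \cite{Var74}, together with its extension by Pisier \cite{Pis95}. From the former we take the inequality over finite sets. From the latter we take the idea of testing a random tensor against states and applying the non-commutative Khintchine inequality. In our setting the tensors have matrix blocks of unbounded size, and we control these through the action of $G\times G$.

Section \ref{sec-L} contains the proof of Theorem \ref{thm-A}. In Section \ref{sec-Levi} we estimate the components of a tensor product by restricting to Levi subgroups. In Section \ref{sec-OP} we give necessary conditions and sufficient conditions in both categories, and apply them to polynomial weights and to dimension weights. The case-by-case computation of the table is left to the appendix.

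\section{A converse to the Littlewood multiplier method}\label{sec-L}

\subsection{Preliminaries}
We refer to \cite{ER} for operator spaces. Let $V_\pi$ be the space of $\pi\in\Gh$. We write $\Tr$ for the usual trace and $\tr$ for the normalized one. It is convenient to expand functions as
$$f=\sum_\pi\Tr(f_\pi\,\pi(\cdot)),\qquad\text{so that}\qquad\norm f=\sum_\pi\om(\pi)\norm{f_\pi}_1 .$$
The {\it spectrum} of $f$ will mean the set $\{\pi:f_\pi\ne0\}$. The dual operator space of $\A=A(G,\om)$ is $VN(G)=\ell^\infty\text{-}\bigoplus_\pi B(V_\pi)$, under the pairing $\la f,A\ra=\sum_\pi\om(\pi)\Tr(f_\pi A_\pi)$.

Fix a family $\Sc^\sigma_{\pi\pi'}$ of $N^\sigma_{\pi\pi'}$ isometric intertwiners $V_\sigma\to V_\pi\otimes V_{\pi'}$ with orthogonal ranges. Then
\begin{equation}\label{eq-prod}
(fg)_\sigma=\sum_{\pi,\pi'}\sum_{S\in\Sc^\sigma_{\pi\pi'}}S^*(f_\pi\otimes g_{\pi'})S .
\end{equation}
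Put $\Om(\pi,\pi',\sigma)=\om(\sigma)/(\om(\pi)\om(\pi'))$. The adjoint of the multiplication $m$ is the map $A\mapsto\Gamma(A)\Om$, where
$$\Gamma(A)_{\pi,\pi'}=\sum_\sigma\sum_{S\in\Sc^\sigma_{\pi\pi'}}SA_\sigma S^*,\qquad
\Om_{\pi,\pi'}=\sum_\sigma\sum_{S\in\Sc^\sigma_{\pi\pi'}}\Om(\pi,\pi',\sigma)SS^* .$$
Here $\Gamma$ is a $*$-homomorphism, and each block $\Om_{\pi,\pi'}$ commutes with its range. The inner sum in \eqref{eq-K} is the symmetric function
$$b(\pi,\pi')=d_\pi d_{\pi'}\Tr(\Om_{\pi,\pi'}^2)=d^2_\pi d^2_{\pi'}\tr(\Om_{\pi,\pi'}^2).$$

For a finite $E\subset\Gh$ let $M_E=\bigoplus_{\pi\in E}B(V_\pi)$, with the trace $h(a)=\sum_\pi d_\pi\Tr(a_\pi)$. Let $\Lc$ be the Hilbert space $L^2(M_E,h)$. Denote by $\widetilde\Gamma_E(A)$ the compression of $\Gamma(A)\Om$ to $M_E\otimes M_E$. The Haagerup tensor product is injective, and is self-dual in finite dimensions. Hence the norm (resp. cb-norm) of $m$ on $\A\otimes_h\A$ is the supremum over $E$ of the norms (resp. cb-norms) of
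$$\widetilde\Gamma_E:VN(G)\to M_E\otimes_hM_E .$$

We will use three known theorems. The first is due to Blecher \cite{B95}: $\A$ is completely isomorphic to an operator algebra if and only if $m$ is completely bounded on $\A\otimes_h\A$.

The second is the non-commutative Grothendieck inequality \cite{Pis78,Haa}. A bounded bilinear form $\varphi$ on a pair of $C^*$-algebras satisfies
\begin{multline}\label{eq-GT}
\Big|\sum_k\varphi(a_k,x_k)\Big|\le\norm\varphi\Big(\Big\Vert\sum a_k^*a_k\Big\Vert+\Big\Vert\sum a_ka_k^*\Big\Vert\Big)^{\frac12}\\
\times\Big(\Big\Vert\sum x_k^*x_k\Big\Vert+\Big\Vert\sum x_kx_k^*\Big\Vert\Big)^{\frac12}.
\end{multline}

The third is the non-commutative Khintchine inequality \cite{LPP,HM}. For a finite family of matrices $(x_k)$ put
$$\tnorm{(x_k)}=\inf_{x_k=u_k+v_k}\Big\{\Tr\Big(\sum u_ku_k^*\Big)^{\frac12}+\Tr\Big(\sum v_k^*v_k\Big)^{\frac12}\Big\}.$$
There is an absolute constant $C_0$ such that, for independent standard complex Gaussian variables $g_k$,
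\begin{equation}\label{eq-Kh}
\tnorm{(x_k)}\le C_0\,\E\Big\Vert\sum g_kx_k\Big\Vert_1 .
\end{equation}
Two elementary estimates go with it. By duality,
\begin{equation}\label{eq-dual}
\Big|\sum\Tr(x_kz_k^*)\Big|\le\tnorm{(x_k)}\quad\text{if}\quad\sum z_kz_k^*\le1\ \text{ and }\ \sum z_k^*z_k\le1 .
\end{equation}
By the concavity and monotonicity of $a\mapsto\Tr(a^{1/2})$, orthogonal random variables $\xi_k$ with $\norm{\xi_k}_2\le\eps$ satisfy
\begin{equation}\label{eq-orth}
\E\Big\Vert\sum\xi_kx_k\Big\Vert_1\le\eps\,\tnorm{(x_k)} .
\end{equation}

\subsection{The positive direction}
The next proof refines the multiplier argument of \cite[Section 2]{GLSS}. We estimate a partial trace of $\Om^2$ instead of the norms of its blocks, and we control rows and columns simultaneously.

\begin{prop}\label{prop-suff}
The multiplication has cb-norm at most $2K(\om)$ on $\A\otimes_h\A$, and norm at most $4K(\om)$ on $\A\otimes_\eps\A$.
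\end{prop}
\begin{proof}
Suppose that $K=K(\om)<\infty$ and fix a finite set $E$. By \eqref{eq-K} some $\pi'\in E$ satisfies $\sum_{\pi\in E}b(\pi,\pi')\le K^2d_{\pi'}^2$. Declare it to be the largest element, remove it, and repeat. This gives a linear order on $E$ with
\begin{equation}\label{eq-order}
\sum_{\pi\preceq\pi'}b(\pi,\pi')\le K^2d_{\pi'}^2\qquad(\pi'\in E).
\end{equation}
Split the compression of $\Om$ as $\Om_1+\Om_2$, where $\Om_1$ consists of the blocks with $\pi\preceq\pi'$. Since $\Om_{\pi,\pi'}$ commutes with $\pi\otimes\pi'$, Schur's lemma shows that $(h\otimes\id)(\Om_1^2)$ is a scalar on each $V_{\pi'}$. Taking traces, we find that this scalar is $d_{\pi'}^{-2}\sum_{\pi\preceq\pi'}b(\pi,\pi')$. The same reasoning applies to $\Om_2$, so
$$(h\otimes\id)(\Om_1^2)\le K^2,\qquad(\id\otimes h)(\Om_2^2)\le K^2 .$$

Let $(e_k)$ be the orthonormal basis of $\Lc$ formed by the normalized matrix units $d_\pi^{-1/2}e^\pi_{ij}$. Then $\sum e_ke_k^*=\sum e_k^*e_k=1$. Let $A$ be in the unit ball of $M_n(VN(G))$ and put $X=\Gamma(A)\Om_1=\Om_1\Gamma(A)$. Expand $X=\sum e_k\otimes x_k$ in the first copy of $M_E$, with $x_k\in M_n(M_E)$. Both $X^*X$ and $XX^*$ are dominated by $\Om_1^2$, and $h$ is a trace. Therefore
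$$\sum x_k^*x_k=(h\otimes\id)(X^*X)\le K^2,\qquad\sum x_kx_k^*=(h\otimes\id)(XX^*)\le K^2 .$$
In the same way $\Gamma(A)\Om_2=\sum y_k\otimes e_k$, with $\sum y_k^*y_k\le K^2$ and $\sum y_ky_k^*\le K^2$. Each of the two parts has norm at most $K$ in $M_n(M_E\otimes_hM_E)$, which proves the first claim.

A tensor $\varphi\in\A\otimes\A$ with spectrum in $E\times E$ is a bilinear form on $M_E\times M_E$ of norm $\norm\varphi_\eps$. Applying \eqref{eq-GT} to the two parts, with $n=1$, we get $\abs{\la m(\varphi),A\ra}\le4K\norm\varphi_\eps$. Such tensors are dense, so the second claim follows.
\end{proof}

\subsection{The negative direction}

\begin{prop}\label{prop-nec}
If the multiplication has norm $C<\infty$ on $\A\otimes_h\A$, then $K(\om)\le C_1C$ for an absolute constant $C_1$.
\end{prop}
\begin{proof}
{\it Step 1: a set and a state.} Let $0<\beta<K(\om)$. Choose a finite set $E$, minimal under inclusion, such that
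$$B:=\sum_{\pi,\pi'\in E}b(\pi,\pi')>\beta^2\vol(E).$$
For $\pi\in E$ put $r_\pi=d_\pi^{-2}\sum_{\pi'\in E}b(\pi,\pi')$. Removing $\pi$ from $E$ lowers the double sum by at most $2d_\pi^2r_\pi$. So minimality gives $r_\pi>\beta^2/2$.

The central element $\varrho=(r_\pi/B)_{\pi\in E}$ of $M_E$ satisfies $h(\varrho)=1$. Regard the elements of $M_E\otimes M_E=\Lc\otimes\Lc$ as operators from $\overline\Lc$ to $\Lc$. For $t=\sum a_k\otimes a_k'$, the trace norm of $(\varrho^{1/2}\otimes\varrho^{1/2})t$ is at most
$$\sum\Vert\varrho^{\frac12}a_k\Vert_\Lc\Vert\varrho^{\frac12}a'_k\Vert_\Lc\le h\Big(\varrho\sum a_ka_k^*\Big)^{\frac12}h\Big(\varrho\sum a_k'^*a'_k\Big)^{\frac12}.$$
Taking the infimum over all expansions of $t$, we see that it is at most $\norm t_h$. Define operators $x(A),z(A):\overline\Lc\to\Lc$ by their blocks
$$x(A)_{\pi,\pi'}=\frac{\sqrt{r_\pi r_{\pi'}}}B\,\widetilde\Gamma_E(A)_{\pi,\pi'},\qquad
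z(A)_{\pi,\pi'}=\frac{\widetilde\Gamma_E(A)_{\pi,\pi'}}{\sqrt{\max(r_\pi,r_{\pi'})}} .$$
We have just shown that
\begin{equation}\label{eq-x}
\norm{x(A)}_1\le C\norm A .
\end{equation}

{\it Step 2: a random element.} Only finitely many $\sigma$ occur in the products $\pi\otimes\pi'$ with $\pi,\pi'\in E$. For these $\sigma$ let $g_\sigma\in B(V_\sigma)$ be independent random matrices, with independent complex Gaussian entries of variance $1/d_\sigma$. Put $g=(g_\sigma)$. Then $x(g)=\sum g_kx_k$ and $z(g)=\sum g_kz_k$, where the $g_k$ are the normalized entries. Since $\E(g_\sigma^*g_\sigma)=1$,
\begin{equation}\label{eq-b}
\E\big\Vert\widetilde\Gamma_E(g)_{\pi,\pi'}\big\Vert^2_{\Lc\otimes\Lc}=b(\pi,\pi').
\end{equation}

The group $G\times G$ acts on $\Lc$ and on $VN(G)$ by $U_{s,t}(a)=(\pi(s)a_\pi\pi(t)^{-1})_\pi$. We have $(U_{s,t}\otimes U_{s,t})z(A)=z(U_{s,t}A)$, and $U_{s,t}g$ has the same distribution as $g$. It follows that $\sum z_kz_k^*=\E(z(g)z(g)^*)$ commutes with this action. The summands $B(V_\pi)$ of $\Lc$ are irreducible and mutually inequivalent, so $\sum z_kz_k^*$ is a scalar on each of them. Taking traces and using \eqref{eq-b}, we find that this scalar is
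$$\frac1{d_\pi^2}\sum_{\pi'\in E}\frac{b(\pi,\pi')}{\max(r_\pi,r_{\pi'})}\le1 .$$
By symmetry $\sum z_k^*z_k\le1$ as well. Now \eqref{eq-dual} and \eqref{eq-b} give
\begin{equation}\label{eq-low}
\tnorm{(x_k)}\ge\E\Tr(x(g)z(g)^*)=\frac1B\sum_{\pi,\pi'\in E}b(\pi,\pi')\sqrt{\min(r_\pi,r_{\pi'})}\ge\frac\beta{\sqrt2}.
\end{equation}

{\it Step 3: truncation.} Let $g'_\sigma=g_\sigma1_{\{\norm{g_\sigma}\le R\}}$ and $g''=g-g'$. The matrices $g''_\sigma$ are independent, and their distributions are invariant under left and right multiplication by unitaries. Hence all their entries are orthogonal, and those of $g''_\sigma$ have variance $\eps_\sigma^2/d_\sigma$, where
$$\eps_\sigma^2=\E\tr(g_\sigma''^*g''_\sigma)\le R^{-2}\,\E\norm{g_\sigma}^4 .$$
It is standard that $\E\norm{g_\sigma}^4$ is bounded independently of the dimension. So there is an absolute constant $R$ such that $\eps_\sigma\le1/(2C_0)$ for all $\sigma$. By \eqref{eq-Kh}, \eqref{eq-x} and \eqref{eq-orth},
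$$\tnorm{(x_k)}\le C_0\,\E\norm{x(g')}_1+C_0\,\E\norm{x(g'')}_1\le C_0RC+\tfrac12\tnorm{(x_k)} .$$
Combined with \eqref{eq-low}, this yields $\beta\le2\sqrt2\,C_0RC$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-A}]
Proposition \ref{prop-suff} and Blecher's theorem show that (4) implies (1) and (3). Blecher's theorem also shows that (1) implies (2). Since $\norm\cdot_\eps\le\norm\cdot_h$, (3) implies (2). Finally, (2) implies (4) by Proposition \ref{prop-nec}.
\end{proof}

\section{Tensor products and restriction to Levi subgroups}\label{sec-Levi}

\subsection{Preliminaries}
In this section $G$ is a compact connected simple Lie group of rank $r$, with $\kappa$ positive roots. The simple roots $\gamma_j$ and the fundamental weights $\varpi_j$ are numbered as in Bourbaki. We identify a representation with its highest weight $\lambda=\sum\lambda_j\varpi_j$, whose Euclidean length is $\abs\lambda$ and whose {\it support} is $\{j:\lambda_j\ne0\}$. The symbol $\simeq$ means equality up to constant factors depending only on $G$ and on the order of the weight.

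For $J\subset\{1,\dots,r\}$ let $P_J\subset G_\C$ be the standard parabolic subgroup whose Levi factor has the simple roots $\gamma_j$, $j\notin J$. Put $n(J)=\dim G_\C/P_J$, $P_i=P_{\{i\}}$ and $n_i=n(\{i\})$. Let $L_i$ be the Levi factor of $P_i$, let $\Phi_i$ be its set of positive roots, and let $U_i$ be its maximal unipotent subgroup. Thus $\abs{\Phi_i}=\kappa-n_i$.

The irreducible $L_i$-module of highest weight $\tau$ is denoted by $V^i_\tau$, its dimension by $d^i_\tau$, and its multiplicity in $V_\lambda$ by $[\lambda:\tau]$. We set
$$D_i(\lambda)=\max\{d^i_\tau:[\lambda:\tau]\ne0\},\qquad\ell_i(\lambda)=\sum_\tau[\lambda:\tau].$$
With $\rho$ the half sum of the positive roots, Weyl's dimension formula gives
\begin{equation}\label{eq-Weyl}
d_\nu=d^i_\nu\prod_{\gamma>0,\ \gamma\notin\Phi_i}\frac{\la\nu+\rho,\gamma\ra}{\la\rho,\gamma\ra},\qquad d^i_\tau\simeq\prod_{\gamma\in\Phi_i}(1+\la\tau,\gamma\ra).
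\end{equation}

\subsection{Components of a tensor product}

\begin{lem}\label{lem-tensor}
\begin{enumerate}
\item There is a constant $C$ such that, if $\nu\subset\lambda\otimes\mu$ and $\mu_i=\max_j\mu_j$, then
$$d_\nu\le C\Big(1+\frac{\abs\lambda}{1+\abs\mu}\Big)^\kappa D_i(\lambda)\,d_\mu .$$
\item Fix $\lambda$, and let $\mu=t\varpi_i\in\Gh$ with $t\to\infty$. For large $t$ we have $V_\lambda\otimes V_\mu=\bigoplus_\tau[\lambda:\tau]V_{\tau+\mu}$. Moreover, $d_{\tau+\mu}/d_\mu\to d^i_\tau$.
\end{enumerate}
\end{lem}
\begin{proof}
We first recall the standard inequality
\begin{equation}\label{eq-mult}
N^\nu_{\lambda\mu}\le\dim\operatorname{Hom}_{L_i}(V_\lambda\otimes V^i_\mu,V^i_\nu).
\end{equation}
Let $\mathfrak u^-$ be the nilradical of the parabolic subalgebra opposite to that of $P_i$. The submodule $V^i_\mu\subset V_\mu$ generates $V_\mu$ under $\mathfrak u^-$, so $V_\lambda\otimes V^i_\mu$ generates $V_\lambda\otimes V_\mu$ under $\mathfrak u^-$. A non-zero $G$-map from $V_\lambda\otimes V_\mu$ to $V_\nu$ is onto. It therefore induces a non-zero map $V_\lambda\otimes V^i_\mu\to V_\nu/\mathfrak u^-V_\nu=V^i_\nu$, and \eqref{eq-mult} follows.

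(1) By \eqref{eq-mult} we have $d^i_\nu\le D_i(\lambda)d^i_\mu$. Each positive root $\gamma\notin\Phi_i$ involves $\gamma_i$, so $\la\mu+\rho,\gamma\ra\simeq1+\abs\mu$. On the other hand $\la\nu+\rho,\gamma\ra\le C(1+\abs\lambda+\abs\mu)$. Now apply \eqref{eq-Weyl} to $\nu$ and to $\mu$.

(2) Here $V^i_\mu$ is one-dimensional, so \eqref{eq-mult} reads $N^{\tau+\mu}_{\lambda\mu}\le[\lambda:\tau]$. The limit follows from \eqref{eq-Weyl}. Since
$$\sum_\tau N^{\tau+\mu}_{\lambda\mu}\frac{d_{\tau+\mu}}{d_\mu}=d_\lambda=\sum_\tau[\lambda:\tau]d^i_\tau$$
and the multiplicities are integers, equality holds for every $\tau$ once $t$ is large.
\end{proof}

\subsection{The size of a typical component of the restriction}
Fix $i$. For $J\subset\{1,\dots,r\}$ let $\Phi_i(J)$ be the set of those $\gamma\in\Phi_i$ such that $\la\tau,\gamma\ra\ne0$ for some pair $(\lambda,\tau)$ with $[\lambda:\tau]\ne0$ and $\operatorname{supp}\lambda\subset J$. Define
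$$\delta_i(J)=n(J)-\abs{\Phi_i(J)} .$$
Given $\lambda$, order its coordinates so that $\lambda_{j_1}\ge\dots\ge\lambda_{j_r}$, and put $J_k=\{j_1,\dots,j_k\}$ and $J_0=\emptyset$. Weyl's formula shows that
\begin{equation}\label{eq-d}
d_\lambda\simeq\prod_{k=1}^r(1+\lambda_{j_k})^{n(J_k)-n(J_{k-1})} .
\end{equation}
The restriction to $L_i$ obeys a formula of the same shape.

\begin{lem}\label{lem-typical}
We have
$$\ell_i(\lambda)\simeq\frac{d_\lambda}{D_i(\lambda)}\simeq\prod_{k=1}^r(1+\lambda_{j_k})^{\delta_i(J_k)-\delta_i(J_{k-1})} .$$
Moreover, there is $c>0$ such that, for every $\lambda$, the $L_i$-components of $V_\lambda$ of dimension at least $cD_i(\lambda)$ have total dimension at least $cd_\lambda$.
\end{lem}
\begin{proof}
The algebra $\bigoplus_\lambda V_\lambda$ with the Cartan product is a finitely generated domain. By the theorem of Had\v ziev and Grosshans \cite[Section 9]{Gro}, so is its subalgebra of $U_i$-invariants. This subalgebra is graded by pairs $(\lambda,\tau)$, and its homogeneous parts have dimension $[\lambda:\tau]$. Hence $\Sigma=\{(\lambda,\tau):[\lambda:\tau]\ne0\}$ is a finitely generated monoid, and
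\begin{equation}\label{eq-mono}
[\lambda+\lambda':\tau+\tau']\ge[\lambda:\tau]\qquad\text{for }(\lambda',\tau')\in\Sigma .
\end{equation}
Fix a finite set of generators of $\Sigma$. We have $\Phi_i(J_0)=\emptyset$, and $\Phi_i(J_r)=\Phi_i$ because $\Sigma$ contains every pair $(\lambda,\lambda)$. For $\gamma\in\Phi_i$ let $k(\gamma)$ be the least $k$ with $\gamma\in\Phi_i(J_k)$, and put
$$\Delta(\lambda)=\prod_{\gamma\in\Phi_i}(1+\lambda_{j_{k(\gamma)}}).$$

Write $(\lambda,\tau)\in\Sigma$ as a sum of generators. If the second component of a generator is not orthogonal to $\gamma$, then its first component is not supported in $J_{k(\gamma)-1}$. So this generator is used at most $\lambda_{j_{k(\gamma)}}$ times. Thus $\la\tau,\gamma\ra\le C\lambda_{j_{k(\gamma)}}$, and \eqref{eq-Weyl} gives $D_i(\lambda)\le C\Delta(\lambda)$.

For the converse let $(\lambda^J,\tau^J)$ be the sum of the generators whose first component is supported in $J$. Then $\la\tau^J,\gamma\ra>0$ for all $\gamma\in\Phi_i(J)$. Put
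$$(\lambda',\tau')=\sum_{k=1}^r\lfloor\eta\lambda_{j_k}\rfloor\,(\lambda^{J_k},\tau^{J_k})\in\Sigma,\qquad\lambda''=\lambda-\lambda' .$$
If $\eta>0$ is small enough, depending only on $G$, then $\lambda''_j\ge\lambda_j/2$ for all $j$. Hence $d_{\lambda''}\ge cd_\lambda$. Also $d^i_{\tau'}\ge c\Delta(\lambda)$ by \eqref{eq-Weyl}. By \eqref{eq-mono}, the map $\tau\mapsto\tau+\tau'$ sends the components of $V_{\lambda''}$, counted with multiplicity, injectively to components of $V_\lambda$. Their dimensions satisfy
$$d^i_{\tau+\tau'}\ge\max(d^i_\tau,d^i_{\tau'}).$$
So $V_\lambda$ has $\ell_i(\lambda'')$ components which each have dimension at least $c\Delta(\lambda)$, and which have total dimension at least $d_{\lambda''}$. This proves that $D_i\simeq\Delta$, and it proves the last assertion. In view of \eqref{eq-d} it also gives the product formula.

Clearly $\ell_i(\lambda)\ge d_\lambda/D_i(\lambda)$. For the reverse inequality apply the above construction to $2\lambda$. Since $(2\lambda)''-\lambda$ is dominant, \eqref{eq-mono} gives
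$$\ell_i(\lambda)\le\ell_i((2\lambda)'')\le\frac{d_{2\lambda}}{c\Delta(2\lambda)}\simeq\frac{d_\lambda}{D_i(\lambda)} .\qedhere$$
\end{proof}

In particular, if $\lambda$ has support $J$, then $\ell_i(N\lambda)$ grows like $N^{\delta_i(J)}$. So $\delta_i(J)$ depends only on the Lie algebra of $G$. We will see in Lemma \ref{lem-delta} that $\delta_i(J)\ge\abs J$.

\begin{rem}
It follows that $D_i(\lambda)/d_\lambda\le C/(1+\abs\lambda)$. Lemma \ref{lem-tensor} then gives
$$\frac{d_\nu}{d_\lambda d_\mu}\le C\Big(\frac1{1+\abs\lambda}+\frac1{1+\abs\mu}\Big)\qquad(\nu\subset\lambda\otimes\mu)$$
for every simple group. For $SU(n)$ this is Condition 1 of \cite{GLSS}, which was proved in \cite{CLS} by means of Gelfand--Tsetlin patterns.
\end{rem}

\section{Operator algebras and $Q$-algebras on compact Lie groups}\label{sec-OP}

The two categories will be governed by series of the form $\sum d_\lambda^q\theta(\lambda)^2$. The value $q=2$ corresponds to complete isomorphisms, and $q=1$ to Banach algebra isomorphisms.

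\subsection{Necessary conditions}

\begin{prop}\label{prop-infty}
Let $G$ be a compact group, $\om$ a weight, and $(\mu^t)$ a sequence in $\Gh$ with $d_{\mu^t}\to\infty$. Put
$$\vartheta(\lambda)=\liminf_{t\to\infty}\tr(\Om_{\lambda,\mu^t}).$$
\begin{enumerate}
\item If $A(G,\om)$ is completely isomorphic to an operator algebra, then $\sum_\lambda d_\lambda^2\vartheta(\lambda)^2<\infty$.
\item If $A(G,\om)$ is isomorphic to an operator algebra, then $\sum_\lambda d_\lambda\vartheta(\lambda)^2<\infty$.
\end{enumerate}
\end{prop}
\begin{proof}
Fix a finite set $F\subset\Gh$ and write $\mu=\mu^t$.

(1) By Theorem \ref{thm-A} we have $K(\om)<\infty$. Taking $E=F\cup\{\mu\}$ in \eqref{eq-K}, we get
$$d_\mu^2\sum_{\lambda\in F}d_\lambda^2(\tr\Om_{\lambda,\mu})^2\le\sum_{\lambda\in F}b(\lambda,\mu)\le K(\om)^2(\vol(F)+d_\mu^2).$$
Divide by $d_\mu^2$ and let $t\to\infty$.

(2) We claim that there are norm one functions $g^t\in\A$, with spectrum $\{\mu^t\}$, such that every $f$ with spectrum in $F$ satisfies
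\begin{equation}\label{eq-claim}
\norm{fg^t}=\sum_{\lambda\in F}\om(\lambda)\norm{f_\lambda}_1\tr(\Om_{\lambda,\mu^t})+o(1)\qquad(t\to\infty).
\end{equation}
Let $\xi$ be a uniformly distributed unit vector of $V_\mu$, and put $g^t=\om(\mu)^{-1}\la\mu(\cdot)\xi,\xi\ra$. For each $\nu$ define
$$Y_\nu:\bigoplus_{\lambda\in F}\bigoplus_{S\in\Sc^\nu_{\lambda\mu}}V_\lambda\to V_\nu$$
by $v\mapsto S^*(v\otimes\xi)$ on the summand $(\lambda,S)$. By \eqref{eq-prod}, $(fg^t)_\nu=\om(\mu)^{-1}Y_\nu Z_\nu Y_\nu^*$, where $Z_\nu=\bigoplus_{\lambda,S}f_\lambda$.

The block of $Y_\nu^*Y_\nu$ from $(\lambda,S)$ to $(\lambda',S')$ has expectation $(\id\otimes\tr)(S'S^*)$. This is an intertwiner from $V_\lambda$ to $V_{\lambda'}$. By Schur's lemma it vanishes unless $(\lambda,S)=(\lambda',S')$, in which case it is the scalar $d_\nu/(d_\lambda d_\mu)$. Each matrix entry of $Y_\nu^*Y_\nu$ has the form $\la X\xi,\xi\ra$ with $\norm X\le1$, so it has variance at most $1/d_\mu$. The number of these entries, over all $\nu$, is bounded in terms of $F$, because
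$$\sum_\nu N^\nu_{\lambda\mu}\le\dim\operatorname{Hom}_G(V_\mu,\overline{V_\lambda}\otimes V_\lambda\otimes V_\mu)\le d_\lambda^2 .$$
We can therefore fix $\xi$ so that all the entries are within $O(d_\mu^{-1/2})$ of their expectations. Then
$$\norm{Y_\nu Z_\nu Y_\nu^*}_1=\big\Vert\abs{Y_\nu}Z_\nu\abs{Y_\nu}\big\Vert_1=\sum_{\lambda\in F}N^\nu_{\lambda\mu}\frac{d_\nu}{d_\lambda d_\mu}\norm{f_\lambda}_1+o(1),$$
uniformly in $\nu$. Multiplying by $\om(\nu)/\om(\mu)\le\max_F\om$ and summing over the boundedly many relevant $\nu$, we obtain \eqref{eq-claim}.

Let $s=\sum_{\lambda\in F}d_\lambda\vartheta(\lambda)^2$, which we may assume is positive. For each choice of signs $\eps=(\eps_{\lambda,k})$ put
$$\varphi_\eps=\sum_{\lambda\in F}\sum_{k=1}^{d_\lambda}\eps_{\lambda,k}\,\vartheta(\lambda)\,\frac{\Tr(e^\lambda_{kk}\lambda(\cdot))}{\om(\lambda)} .$$
By \eqref{eq-claim}, $\norm{\varphi_\eps g^t}\ge s/2$ for large $t$. A given $\nu$ belongs to the spectrum of $\varphi_\eps g^t$ for only finitely many $t$. So we can choose indices $t(\eps)$ for which the functions $\varphi_\eps g^{t(\eps)}$ have disjoint spectra and norms at least $s/2$. Since $\A$ is an $\ell^1$-sum, a single $u\in\A^*$ of norm one satisfies
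$$u(\varphi_\eps g^{t(\eps)})\ge s/2\qquad\text{for every }\eps .$$

Now let $j$ be an isomorphism of $\A$ onto a closed subalgebra of $B(H)$. By the Hahn--Banach theorem, $u(f)=\la\Pi(j(f))\zeta,\zeta'\ra$ for some $*$-representation $\Pi$ of $B(H)$ and vectors with $\norm\zeta=1$ and $\norm{\zeta'}\le\norm{j^{-1}}$. The map $Tf=\Pi(j(f))\zeta$ takes values in a Hilbert space. It satisfies $\norm T\le C$ and $\abs{u(gf)}\le C\norm g\norm{Tf}$, with $C$ depending only on $j$. Averaging over the signs and using the parallelogram law, we get
$$s^2/4\le C^2\,\E_\eps\norm{T\varphi_\eps}^2\le C^4s .$$
Hence $s\le4C^4$ for every $F$.
\end{proof}

\subsection{Sufficient conditions}
For an array $c=(c_{i_1\dots i_n})$ indexed by $\{1,\dots,N\}^n$, let $\norm c_\eps$ be the supremum of $\vert\sum c_{i_1\dots i_n}z^1_{i_1}\cdots z^n_{i_n}\vert$ over all $z^1,\dots,z^n$ in the closed unit polydisc. We use Davie's criterion \cite{Dav} (see also \cite[Chapter 18]{DJT}). It says that a commutative Banach algebra is isomorphic to a $Q$-algebra if there is a constant $M$ such that
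\begin{equation}\label{eq-Davie}
\Big\Vert\sum c_{i_1\dots i_n}x_{i_1}\cdots x_{i_n}\Big\Vert\le M^n\norm c_\eps
\end{equation}
for all $n$, $N$, $c$ and all $x_1,\dots,x_N$ in the unit ball.

We also need a known multilinear form of Grothendieck's theorem (see \cite{BPV}). We include its short proof in order to keep track of the constant.

\begin{lem}\label{lem-multi}
There is an absolute constant $M_0$ with the following property. If $x_1,\dots,x_N$ lie in the unit ball of a Hilbert space $\Hc$ and $n\ge2$, then
$$\sum_l\Big\Vert\sum c_{i_1\dots i_{n-1}l}\,x_{i_1}\otimes\dots\otimes x_{i_{n-1}}\Big\Vert_{\Hc^{\otimes(n-1)}}\le M_0^{n-1}\norm c_\eps,$$
where the tensor power is the Hilbertian one.
\end{lem}
\begin{proof}
By the theorems of Grothendieck and Pietsch \cite{DJT}, there is a probability measure $P$ on the polydisc such that $\norm{\sum a_ix_i}\le K_G\int\abs{\sum a_iz_i}\,dP(z)$ for all scalars $a_i$. Let $v_1,\dots,v_N$ be vectors in another Hilbert space. Take $a_i=\la v_i,g\ra$, where $g$ is a standard complex Gaussian vector in their span. The first two moments of the norm of a Gaussian vector are equivalent, so
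$$\Big\Vert\sum x_i\otimes v_i\Big\Vert\le M_0\int\Big\Vert\sum z_iv_i\Big\Vert\,dP(z).$$
Apply this $n-1$ times and sum over $l$ inside the resulting integral.
\end{proof}

Let $G$ be a compact connected Lie group, and let $\abs\lambda$ be the length of the highest weight for an invariant inner product. Recall that $N^\nu_{\lambda\mu}$ is at most the multiplicity of the weight $\nu-\mu$ in $V_\lambda$. Therefore $\abs\nu\le\abs\lambda+\abs\mu$ for $\nu\subset\lambda\otimes\mu$, and $\sum_\mu N^\nu_{\lambda\mu}\le d_\lambda$.

\begin{prop}\label{prop-Q}
Let $\om$ be a weight on the dual of a compact connected Lie group $G$. Suppose that there are a function $\theta:\Gh\to(0,\infty)$ and constants $C,p\ge0$ such that
\begin{equation}\label{eq-H}
\Om(\lambda,\mu,\nu)\le C\Big(1+\frac{\abs\lambda}{1+\abs\mu}\Big)^p\theta(\lambda)\qquad(\nu\subset\lambda\otimes\mu).
\end{equation}
\begin{enumerate}
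\item If $\sum d_\lambda^2\theta(\lambda)^2<\infty$, then $A(G,\om)$ is completely isomorphic to an operator algebra.
\item If $\sum d_\lambda\theta(\lambda)^2<\infty$, then $A(G,\om)$ is isomorphic to a $Q$-algebra.
\end{enumerate}
\end{prop}
\begin{proof}
Fix a linear order on $\Gh$ along which $\abs\lambda$ is non-decreasing. For $\lambda\preceq\mu$ we have $\Om(\lambda,\mu,\nu)\le C'\theta(\lambda)$, where $C'=2^pC$.

(1) We get $\sum_{\lambda\preceq\mu}b(\lambda,\mu)\le C'^2d_\mu^2\sum_\lambda d_\lambda^2\theta(\lambda)^2$. As $b$ is symmetric, $K(\om)<\infty$, and Theorem \ref{thm-A} applies.

(2) Put $\Theta^2=\sum d_\lambda\theta(\lambda)^2$. Let $\Hc$ be the Hilbert space with the norm
$$\norm f_\Hc^2=\sum_\lambda\om(\lambda)^2\norm{f_\lambda}_2^2,$$
so that $\norm f_\Hc\le\norm f$. We first check that the multiplication is bounded from the Hilbertian tensor product $\Hc\otimes\Hc$ to $\Hc$. Let $\phi\in\Hc\otimes\Hc$ have finitely many non-zero blocks $\phi_{\lambda,\mu}$. By \eqref{eq-prod} and the Cauchy--Schwarz inequality,
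$$\om(\nu)^2\norm{m(\phi)_\nu}_2^2\le\Big(\sum_{\lambda,\mu}N^\nu_{\lambda\mu}\Om(\lambda,\mu,\nu)^2\Big)\sum_{\lambda,\mu}\sum_{S\in\Sc^\nu_{\lambda\mu}}\om(\lambda)^2\om(\mu)^2\norm{S^*\phi_{\lambda,\mu}S}_2^2 .$$
By symmetry the first factor is at most $2C'^2\sum_\lambda\theta(\lambda)^2\sum_\mu N^\nu_{\lambda\mu}\le2C'^2\Theta^2$. The sum over $\nu$ of the second factor is at most $\norm\phi^2$. Hence the $k$-fold product $m_k:\Hc^{\otimes k}\to\Hc$ has norm at most $M_1^k$, where $M_1=\max(1,\sqrt2\,C'\Theta)$.

Next, let $x$ have spectrum $\{\mu\}$ and let $y$ have spectrum in $\{\sigma:\abs\sigma\le n\abs\mu\}$. We use \eqref{eq-H}, the fact that $A(G)$ is a Banach algebra, and the inequality $\norm{y_\sigma}_1\le d_\sigma^{1/2}\norm{y_\sigma}_2$. They give
\begin{equation}\label{eq-xy}
\norm{xy}\le C(1+n)^p\norm x\sum_\sigma\theta(\sigma)\om(\sigma)\norm{y_\sigma}_1\le C(1+n)^p\,\Theta\norm x\norm y_\Hc .
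\end{equation}

We can now verify \eqref{eq-Davie}. The case $n=1$ is trivial, and by density we may assume that each $x_i$ has finite spectrum. Write $x_l=\sum_\mu x_l^\mu$, where $x_l^\mu=\Tr((x_l)_\mu\,\mu(\cdot))$. Put
$$\phi_{k,l}=\sum_{i_1,\dots,i_n:\ i_k=l}c_{i_1\dots i_n}\bigotimes_{j\ne k}x_{i_j}\in\Hc^{\otimes(n-1)} .$$
Expand each product $x_{i_1}\cdots x_{i_n}$ in these components. Sort the terms according to the largest representation $\mu$ which occurs, and the first position $k$ where it occurs. This gives
$$\sum c_{i_1\dots i_n}x_{i_1}\cdots x_{i_n}=\sum_{k=1}^n\sum_l\sum_\mu x_l^\mu\;m_{n-1}(Q_{k,\mu}\phi_{k,l}).$$
Here $Q_{k,\mu}$ is the orthogonal projection which keeps the representations $\prec\mu$ in the first $k-1$ factors, and those $\preceq\mu$ in the others. The function $m_{n-1}(Q_{k,\mu}\phi_{k,l})$ has spectrum in $\{\abs\sigma\le n\abs\mu\}$, and its $\Hc$-norm is at most $M_1^{n-1}\norm{\phi_{k,l}}$. Also $\sum_\mu\norm{x_l^\mu}=\norm{x_l}\le1$. By \eqref{eq-xy} and Lemma \ref{lem-multi}, the norm of the sum is at most
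$$C(1+n)^p\,\Theta M_1^{n-1}\sum_{k,l}\norm{\phi_{k,l}}\le Cn(1+n)^p\,\Theta(M_0M_1)^{n-1}\norm c_\eps .$$
This proves \eqref{eq-Davie} for a suitable $M$.
\end{proof}

\subsection{The case of polynomial weights}

\begin{proof}[Proof of Theorem \ref{thm-C}]
Let $\om=\om_S^\alpha$. We have $1+\tau_S(\lambda)\simeq1+\abs\lambda$ (see \cite[Remark 3.4]{GLSS}), so \eqref{eq-H} holds with $p=\alpha$ and $\theta=1/\om$. Since $G$ is connected and non-abelian, there is a sequence $(\mu^t)$ with $d_{\mu^t}\to\infty$. If $\nu\subset\lambda\otimes\mu^t$, then $\mu^t\subset\bar\lambda\otimes\nu$, and so
$$\abs{\tau_S(\nu)-\tau_S(\mu^t)}\le\max(\tau_S(\lambda),\tau_S(\bar\lambda)).$$
Consequently $\vartheta=1/\om$ as well. By Propositions \ref{prop-infty} and \ref{prop-Q}, both properties in the theorem are equivalent to
$$\sum_\lambda d_\lambda(1+\abs\lambda)^{-2\alpha}<\infty .$$
Let $r$ be the rank and $\kappa$ the number of positive roots. Then $d_\lambda\le C(1+\abs\lambda)^\kappa$, and the reverse estimate holds on an open subcone of the Weyl chamber. So the series converges if and only if $2\alpha>\kappa+r$. Finally, $\kappa+r=\frac12(d(G)+r)$.
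\end{proof}

\subsection{The case of simple Lie groups with dimension weights}
We return to the notation of Section \ref{sec-Levi}. For $q\in\{1,2\}$ define
\begin{equation}\label{eq-alpha}
\alpha_q(G)=\max_{1\le i\le r}\ \max_{J\ne\emptyset}\ e(i,J),\qquad\text{where}\quad e(i,J)=\frac{q\,n(J)+\abs J}{2\,\delta_i(J)} .
\end{equation}
The appendix shows that these are the numbers in the table of Theorem \ref{thm-B}.

\begin{proof}[Proof of Theorem \ref{thm-B}]
Let $\om=\om_\alpha$ and $\theta_i(\lambda)=(D_i(\lambda)/d_\lambda)^\alpha$. By Lemma \ref{lem-tensor}(1), condition \eqref{eq-H} holds with $\theta=\max_i\theta_i$. On the other hand, let $\mu^t$ run through the multiples of $\varpi_i$ in $\Gh$. Lemma \ref{lem-tensor}(2) and the last assertion of Lemma \ref{lem-typical} give
$$\vartheta(\lambda)=\sum_\tau[\lambda:\tau]\Big(\frac{d^i_\tau}{d_\lambda}\Big)^{1+\alpha}\ge c^{1+\alpha}\,\theta_i(\lambda).$$
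By Propositions \ref{prop-infty} and \ref{prop-Q}, it remains to prove the following for each $i$. The series $\sum_\lambda d_\lambda^q\theta_i(\lambda)^2$ converges if and only if the numbers
$$\epsilon(J)=\abs J+q\,n(J)-2\alpha\,\delta_i(J)$$
are negative for all $J\ne\emptyset$.

Fix an ordering $j_1,\dots,j_r$ and integers $t_1\ge\dots\ge t_r\ge t_{r+1}=0$. Consider the $\lambda$ whose coordinates are so ordered and satisfy $2^{t_k}\le1+\lambda_{j_k}<2^{t_k+1}$. There are at most $2^{t_1+\dots+t_r}$ of them. By \eqref{eq-d}, Lemma \ref{lem-typical} and summation by parts, their contribution to the series is at most a constant times
$$\prod_{k=1}^r2^{(t_k-t_{k+1})\epsilon(J_k)} .$$
If every $\epsilon(J)$ is negative, these quantities are summable.

Conversely, fix $J\neq\emptyset$. For large $t$, the number of $\lambda\in\Gh$ with support $J$ and with non-zero coordinates in $[2^t,2^{t+1})$ is comparable to $2^{t\abs J}$. Their contribution is comparable to $2^{t\epsilon(J)}$. So the series diverges if $\epsilon(J)\ge0$.
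\end{proof}

The algebra $A(G,\om_1)$ is the algebra $A_\gamma(G)$ which Johnson \cite{J} used to study the amenability of Fourier algebras. Reading off the table at $\alpha=1$ gives the following.

\begin{cor}
Let $G$ be a compact connected simple Lie group. Then $A_\gamma(G)$ is never completely isomorphic to an operator algebra. It is isomorphic to an operator algebra if and only if $G$ is of type $G_2$, and in that case it is isomorphic to a $Q$-algebra.
\end{cor}

\appendix

\section{The computation of the critical exponents}

We may assume that $G$ is simply connected. The number $\delta_i(J)$ is the sum of the complexity and the rank of the double flag variety $G_\C/P_i\times G_\C/P_J$, invariants which are studied in \cite{Pan,Pon}. We only need the following estimates.

\begin{lem}\label{lem-delta}
\begin{enumerate}
\item[(a)] $\delta_i(J)\ge n(J)+n_i-\kappa$.
\item[(b)] If $\lambda$ has support $J$ and $V_\lambda$ has $p+1$ affinely independent highest weights for $L_i$, then $\delta_i(J)\ge p$.
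\item[(c)] Let $v_0=\varpi_i$ and $v_k=s_{j_k}v_{k-1}$ for $1\le k\le N$, where $s_j$ is the reflection in $\gamma_j$ and $\la v_{k-1},\gamma_{j_k}\ra>0$. Then $\delta_i(J)\ge\#\{k:j_k\in J\}$. In particular, $\delta_i(J)\ge\abs J$.
\item[(d)] $\delta_i(\{j\})=\delta_j(\{i\})$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (a) says that $\abs{\Phi_i(J)}\le\abs{\Phi_i}$. In (b), the monoid property of $\Sigma$ gives $\ell_i(N\lambda)\ge\binom{N+p}p$.

For the rest let $\lambda$ have support $J$, and let $\Rc=\bigoplus_NV^*_{N\lambda}$ be the homogeneous coordinate ring of $G_\C/P_J$. Then $\Rc^{U_i}$ is a finitely generated graded domain with Hilbert function $\ell_i(N\lambda)$. Its Krull dimension is therefore $\delta_i(J)+1$.

(c) The words $w_k=s_{j_k}\cdots s_{j_1}$ are reduced. So the irreducible $L_i$-stable varieties $X_k=\overline{P_iw_k^{-1}P_J}/P_J$ increase with $k$. The coefficients of the $\gamma_j$, $j\in J$, in $\varpi_i-w\varpi_i$ depend only on the double coset $P_iw^{-1}P_J$. Hence $X_{k-1}\ne X_k$ when $j_k\in J$. An $L_i$-stable ideal of $\Rc$ is determined by its $U_i$-invariants. So the ideals of the distinct $X_k$, together with the irrelevant ideal, give a chain of primes in $\Rc^{U_i}$ of length at least $1+\#\{k:j_k\in J\}$.

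The sequence $(v_k)$ can always be continued until it reaches the antidominant weight $w_0\varpi_i$, where $w_0$ is the longest element of the Weyl group. Since $G$ is simple, $\varpi_i-w_0\varpi_i$ involves every simple root. Thus every index occurs among the $j_k$.

(d) As $U_i$ is unipotent, every $U_i$-invariant rational function on $G_\C/P_J$ is a quotient of two invariants of the same degree. So $\delta_i(J)$ is the transcendence degree of $\C(G_\C/P_J)^{U_i}$. A maximal unipotent subgroup $U$ of $G_\C$ has an open orbit in $G_\C/P_i$, with stabilizer conjugate to $U_i$. Thus $\delta_i(J)$ is also the transcendence degree of $\C(G_\C/P_i\times G_\C/P_J)^U$, and this description is symmetric.
\end{proof}

For the classical groups we use the usual interlacing branching rules \cite[Chapter 8]{GW}.

\subsection*{Type $A_{n-1}$}
Let $n_0=\max_jn_j=\lfloor n^2/4\rfloor$. Since $n(J)\le\abs Jn_0$ and $\delta_i(J)\ge\abs J$, we have $e(i,J)\le\frac12(qn_0+1)$. As $\ell_1(N\varpi_j)=N+1$, equality holds for $i=1$ and $J=\{\lfloor n/2\rfloor\}$.

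\subsection*{Type $D_r$}
Let $n_0=r(r-1)/2$, so that $\kappa=2n_0$. We show that $\alpha_q(G)=\frac12(qn_0+1)$. This value is attained at $(1,\{r\})$, because $n_r=n_0$ and $\ell_1(N\varpi_r)=N+1$.

Since $\delta_i(J)\ge\abs J$, the upper bound holds whenever $\delta_i(J)\ge2$. It also holds for $J=\{1\}$, $\{r-1\}$ and $\{r\}$, where $n(J)\le n_0$. There remains the case $J=\{j\}$ with $2\le j\le r-2$. If $i\in\{1,r-1,r\}$, the coefficient of $\gamma_j$ in $\varpi_i-w_0\varpi_i$ is at least $2$, and each step in (c) subtracts a single simple root. For the other $i$ the coefficient is $2\min(i,j)\ge4$, and each step subtracts at most twice a simple root. In both cases $\delta_i(\{j\})\ge2$.

\subsection*{Types $B_r$ and $C_r$}
Here $\kappa=r^2$ and $n_j=\frac12j(4r+1-3j)$. Let $n_0=n_r=r(r+1)/2$. We show that $\alpha_q(G)=\frac14(qn_0+1)$. The inequality $e(i,J)\le\frac14(qn_0+1)$ holds in each of the following situations.
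\begin{enumerate}
\item[(I)] $\delta_i(J)\ge4$. Indeed, then $2e(i,J)\le qr^2/4+1$, and $qr\ge2$.
\item[(II)] $\delta_i(J)\ge3$, and $J$ is a singleton, $\{1,2\}$ or $\{1,r\}$. Indeed, $n_j\le(4r+1)^2/24\le\frac32n_0$, and the two pairs satisfy $n(J)\le n_0+r-1\le\frac32n_0-\frac12$.
\item[(III)] $\delta_i(J)\ge2$, $J=\{j\}$ and $n_j\le n_0$.
\end{enumerate}

Let $i=1$, and let $l_1\ge\dots\ge l_r\ge0$ be the orthonormal coordinates of $\lambda$. In type $C_r$ the $L_1$-components of $V_\lambda$ are counted by the patterns
$$l_1\ge x_1\ge l_2\ge\dots\ge l_r\ge x_r\ge0,\qquad x_1\ge u_1\ge x_2\ge\dots\ge u_{r-1}\ge x_r .$$
In type $B_r$ the same holds with $\abs{x_r}$ in place of $x_r$. Counting the free coordinates gives
$$\delta_1(J)=\abs J+\#\{1\le k<r:\ k\in J\text{ or }k+1\in J\}.$$
In particular $\delta_1(\{r\})=2$, so the claimed value is attained. The sets $\{1\}$ and $\{r\}$ fall under (III), and the other singletons under (II). Larger sets fall under (I), or under (II) when $r=2$.

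Let $i\ge2$. In (c) start from the multiple $(1,\dots,1,0,\dots,0)$ of $\varpi_i$, which has $i$ entries equal to $1$. Move the last entry $1$ to position $r$, change its sign, and move it to the left past all the non-negative entries. Repeat this $i$ times in all. Then $s_j$ is used $j$ times for $j<i$ and $2i$ times for $i\le j<r$, and $s_r$ is used $i$ times. Hence (I) applies unless $J$ is one of
$$\{1\},\quad\{2\},\quad\{3\},\quad\{r\},\quad\{1,2\},\quad\{1,r\}.$$
The same count shows that (II) applies to the two pairs and to $\{3\}$ when $r>3$, and that (III) applies to $\{r\}$. By (d) we have $\delta_i(\{1\})=\delta_1(\{i\})\ge2$, so (III) applies to $\{1\}$. Finally $\delta_i(\{2\})\ge2$, and $n_2\le n_0$ unless $r\in\{3,4\}$. For these two ranks (a) gives $\delta_i(\{2\})\ge4$.

\subsection*{The exceptional types}
We use the following data.
\begin{center}
\begin{tabular}{ccl}
\toprule
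 & $\kappa$ & $n_1,\dots,n_r$\\
\midrule
$G_2$ & $6$ & $5,5$\\
$F_4$ & $24$ & $15,20,20,15$\\
$E_6$ & $36$ & $16,21,25,29,25,16$\\
$E_7$ & $63$ & $33,42,47,53,50,42,27$\\
$E_8$ & $120$ & $78,92,98,106,104,97,83,57$\\
\bottomrule
\end{tabular}
\end{center}
Most pairs $(i,J)$ are handled by (a). Indeed, if $n(J)\ge N$ and $\kappa-n_i\le a<N$, then
\begin{equation}\label{eq-crude}
e(i,J)\le\frac{qN+r}{2(N-a)} .
\end{equation}

{\it Type $G_2$.} For singletons (a) gives $e(i,J)\le(5q+1)/8$. For $J=\{1,2\}$ we have $\Phi_i(J)=\Phi_i$, so $\delta_i(J)=5$. Thus $\alpha_q(G)=(6q+2)/10$.

{\it Type $F_4$.} For $J=\{1\}$ and $J=\{4\}$, (a) gives $\delta_i(J)\ge6$. Every other $J$ has $n(J)\ge20$, and \eqref{eq-crude} gives $e(i,J)\le(20q+4)/22$. The restriction of the adjoint representation $V_{\varpi_1}$ to $L_4$ contains the vector, adjoint and spin representations of $B_3$. So $\Phi_4(\{1\})=\Phi_4$ and $\delta_4(\{1\})=6$. Thus $\alpha_q(G)=(15q+1)/12$.

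{\it Type $E_6$.} Let $i,j\in\{1,6\}$. On the semisimple part $D_5$ of $L_i$, the module $V_{\varpi_j}$ splits into the trivial, the vector and one half-spin representation. So $\delta_i(\{j\})\ge2$ by (b). Only $6$ of the $20$ roots in $\Phi_i$ are orthogonal to all three highest weights. Therefore $\delta_i(\{j\})=16-14=2$.

The adjoint representation $V_{\varpi_2}$ contains the trivial, the adjoint and both half-spin representations of $D_5$. Hence $\delta_i(\{2\})=\delta_2(\{i\})\ge3$ by (b) and (d). For the remaining pairs with $J=\{1\}$, $\{2\}$ or $\{6\}$, (a) gives $\delta_i(J)\ge5$. Every other $J$ has $n(J)\ge24$, and \eqref{eq-crude} gives $e(i,J)\le(24q+6)/8$. Thus $\alpha_q(G)=(16q+1)/4$.

{\it Type $E_7$.} On the semisimple part $E_6$ of $L_7$, the adjoint representation $V_{\varpi_1}$ has the highest weights $0,\varpi_1,\varpi_2,\varpi_6$. So $\delta_7(\{1\})\ge3$ by (b). Only $6$ of the $36$ roots in $\Phi_7$ are orthogonal to these weights. Therefore $\delta_7(\{1\})=33-30=3$, and $\delta_1(\{7\})=3$ by (d).

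The restriction of $V_{\varpi_7}$ to $L_7$ consists of two distinct characters and the two $27$-dimensional representations, so $\delta_7(\{7\})\ge3$ by (b). For the remaining pairs with $J=\{1\}$ or $\{7\}$, (a) gives $\delta_i(J)\ge3$. Every other $J$ has $n(J)\ge42$, and \eqref{eq-crude} gives $e(i,J)\le(42q+7)/12$. Thus $\alpha_q(G)=(33q+1)/6$.

{\it Type $E_8$.} If $(i,J)\ne(8,\{8\})$, then (a) and \eqref{eq-crude} give $e(i,J)\le(78q+8)/30$. As an $L_8$-module, $V_{N\varpi_8}$ is a quotient of the generalized Verma module $S(\mathfrak u^-)\otimes\C_{N\varpi_8}$. Any given component of the symmetric algebra $S(\mathfrak u^-)$ survives in this quotient when $N$ is large. Here $\mathfrak u^-=V\oplus\C$, where $V$ is the $56$-dimensional representation of $E_7$.

By \cite{Bri} (see also the subexceptional series in \cite{LM}), the algebra of highest weight vectors of $S(V)$ has five generators, whose $E_7$-weights are $\varpi_7,\varpi_1,\varpi_7,0,\varpi_6$. The roots orthogonal to these weights form a system of type $D_4$. So $\abs{\Phi_8(\{8\})}=63-12=51$ and $\delta_8(\{8\})=6$. Thus $\alpha_q(G)=(57q+1)/12$.

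Setting $q=2$ and $q=1$ gives the two rows of the table in Theorem \ref{thm-B}.

\begin{thebibliography}{99}

\bibitem{B95} D. P. Blecher, {\it A completely bounded characterization of operator algebras}, Math. Ann. 303 (1995).

\bibitem{BPV} F. Bombal, D. P\'erez-Garc\'ia and I. Villanueva, {\it Multilinear extensions of Grothendieck's theorem}, Q. J. Math. 55 (2004).

\bibitem{Bri} M. Brion, {\it Invariants d'un sous-groupe unipotent maximal d'un groupe semi-simple}, Ann. Inst. Fourier 33 (1983).

\bibitem{CLS} B. Collins, H. H. Lee and P. \'Sniady, {\it Dimensions of components of tensor products of representations of linear groups with applications to Beurling--Fourier algebras}, Studia Math. 220 (2014); arXiv:1210.6907.

\bibitem{Dav} A. M. Davie, {\it Quotient algebras of uniform algebras}, J. London Math. Soc. (2) 7 (1973).

\bibitem{DJT} J. Diestel, H. Jarchow and A. Tonge, {\it Absolutely summing operators}, Cambridge University Press, 1995.

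\bibitem{ER} E. G. Effros and Z.-J. Ruan, {\it Operator spaces}, Oxford University Press, 2000.

\bibitem{GLSS} M. Ghandehari, H. H. Lee, E. Samei and N. Spronk, {\it Some Beurling--Fourier algebras on compact groups are operator algebras}, Trans. Amer. Math. Soc. 367 (2015); arXiv:1208.4835.

\bibitem{GW} R. Goodman and N. R. Wallach, {\it Symmetry, representations, and invariants}, Springer, 2009.

\bibitem{Gro} F. D. Grosshans, {\it Algebraic homogeneous spaces and invariant theory}, Lecture Notes in Math. 1673, Springer, 1997.

\bibitem{Haa} U. Haagerup, {\it The Grothendieck inequality for bilinear forms on $C^*$-algebras}, Adv. Math. 56 (1985).

\bibitem{HM} U. Haagerup and M. Musat, {\it On the best constants in noncommutative Khintchine-type inequalities}, J. Funct. Anal. 250 (2007).

\bibitem{J} B. E. Johnson, {\it Non-amenability of the Fourier algebra of a compact group}, J. London Math. Soc. (2) 50 (1994).

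\bibitem{LM} J. M. Landsberg and L. Manivel, {\it Series of Lie groups}, Michigan Math. J. 52 (2004); arXiv:math/0203241.

\bibitem{LS} H. H. Lee and E. Samei, {\it Beurling--Fourier algebras, operator amenability and Arens regularity}, J. Funct. Anal. 262 (2012).

\bibitem{LSS1} H. H. Lee, E. Samei and N. Spronk, {\it Some weighted group algebras are operator algebras}, arXiv:1208.3791.

\bibitem{LSS2} H. H. Lee, E. Samei and N. Spronk, {\it $p$-Fourier algebras on compact groups}, arXiv:1411.2336.

\bibitem{LST} J. Ludwig, N. Spronk and L. Turowska, {\it Beurling--Fourier algebras on compact groups: spectral theory}, J. Funct. Anal. 262 (2012).

\bibitem{LPP} F. Lust-Piquard and G. Pisier, {\it Non commutative Khintchine and Paley inequalities}, Ark. Mat. 29 (1991).

\bibitem{Pan} D. I. Panyushev, {\it Complexity and rank of double cones and tensor product decompositions}, Comment. Math. Helv. 68 (1993).

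\bibitem{Pis78} G. Pisier, {\it Grothendieck's theorem for noncommutative $C^*$-algebras, with an appendix on Grothendieck's constants}, J. Funct. Anal. 29 (1978).

\bibitem{Pis95} G. Pisier, {\it Multipliers and lacunary sets in non-amenable groups}, Amer. J. Math. 117 (1995); arXiv:math/9212207.

\bibitem{Pon} E. Ponomareva, {\it Classification of double flag varieties of complexity 0 and 1}, arXiv:1204.1988.

\bibitem{Var72} N. Th. Varopoulos, {\it Some remarks on $Q$-algebras}, Ann. Inst. Fourier 22 (1972).

\bibitem{Var72b} N. Th. Varopoulos, {\it Sur les quotients des alg\`ebres uniformes}, C. R. Acad. Sci. Paris S\'er. A 274 (1972).

\bibitem{Var74} N. Th. Varopoulos, {\it On an inequality of von Neumann and an application of the metric theory of tensor products to operators theory}, J. Funct. Anal. 16 (1974).

\end{thebibliography}

\end{document}
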